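# The metric laws of differential logical relations, by uncurrying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Hoshino and Pistone proved that the differential logical relation at every simple type is a quasi-quasi-metric satisfying self-indistancy, left strong transitivity and weak symmetry. We give a short proof from the definitions. Uncurrying preserves distances, so only real-valued functions need to be considered. For these, left strong transitivity and weak symmetry are the same application of the triangle inequality in ℝ. In a separate section we shorten the same authors' proof that there is no greatest differential prelogical relation, and extend it from the empty set of primitive functions to every set of primitives.

## 1. The theorem and what is new

### Definitions

Types are given by $A,B ::= \mathsf{Real}\mid A\times B\mid A\Rightarrow B$. Each type has a set $|A|$ of points and a complete lattice $Q_A$ of error bounds:

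- $|\mathsf{Real}|=\mathbb R$ and $Q_{\mathsf{Real}}=[0,\infty]$.
- $|A\times B|=|A|\times|B|$ and $Q_{A\times B}=Q_A\times Q_B$.
- $|A\Rightarrow B|$ is the set of all maps $|A|\to|B|$, and $Q_{A\Rightarrow B}$ is the set of maps $|A|\times Q_A\to Q_B$ that are monotone in the second argument.

Order, addition and suprema are the usual ones on $[0,\infty]$, with $\sup\varnothing=0$. They are componentwise at products and pointwise at function types. Our $\le,+,0$ are written $\sqsupseteq,\otimes,\mathbf 1$ in [1].

The *differential logical relation* $\rho_A\subseteq|A|\times Q_A\times|A|$ is defined by three clauses:

- $(x,a,y)\in\rho_{\mathsf{Real}}$ iff $|x-y|\le a$.
- $\rho_{A\times B}$ is defined componentwise.
- $(f,a,g)\in\rho_{A\Rightarrow B}$ iff, for all $(u,r,v)\in\rho_A$, both $(fu,a(u,r),gv)$ and $(fu,a(u,r),fv)$ lie in $\rho_B$.

The *self-distance* of $x\in|A|$ is $\sigma_x=\inf\{a:(x,a,x)\in\rho_A\}$.

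A ternary relation $R$ is a *closed quasi-quasi-metric* if it has the following properties:

- *Closedness:* each set $\{a:(x,a,y)\in R\}$ is upward closed and closed under all infima.
- *Quasi-reflexivity:* $(x,a,y)\in R$ implies $(x,a,x)\in R$.
- *Transitivity:* $(x,a,y),(y,b,z)\in R$ imply $(x,a+b,z)\in R$.

The following is the main result of [1] on the metric nature of $\rho$.

**Theorem 1** (Dal Lago, Hoshino and Pistone [1, §4.3.5]). *For every type $A$, the relation $\rho_A$ is a closed quasi-quasi-metric. Moreover, for all $x,y,z,w\in|A|$ and $a,b\in Q_A$:*

1. *(Self-indistancy.) If $(x,\sigma_x,y)\in\rho_A$, then $x=y$.*
2. *(Left strong transitivity.) If $(x,a+\sigma_y,y)\in\rho_A$ and $(y,b,z)\in\rho_A$, then $(x,a+b,z)\in\rho_A$.*
3. *(Weak symmetry.) If $(x,a+\sigma_w,y)\in\rho_A$, $(x,b,z)\in\rho_A$ and $\sigma_y\le a+b$, then $(y,a+b,z)\in\rho_A$.*

### Previous work

Differential logical relations were introduced by Dal Lago, Gavazzo and Yoshimizu [3]. Geoffroy and Pistone [4, 5] showed that they do not in general yield quasi-metrics or partial metrics. Quasi-reflexivity and transitivity were established in [2], and the three further laws in [1]. I know of no other proof of these laws.

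The proof in [1] first constructs products and exponentials of quasi-quasi-metric spaces. It translates closed relations into distance functions, computes the distance on an exponential, and derives the identity $\sigma_f(u,\sigma_u)=\sigma_{fu}$. It then lifts each of the three laws from an arbitrary codomain $B$ to $A\Rightarrow B$ by a separate argument. Since $B$ may be asymmetric and have nonzero self-distances, the last two arguments must carry their correction terms and side conditions through the induction.

### What is new

The new step is to uncurry first, so that the codomain is always $\mathbb R$. This removes the lifting arguments.

- Self-distances in the codomain vanish, so the correction terms disappear after one evaluation.
- The codomain is symmetric, so laws 2 and 3 come from one inequality with a one-line proof.
- Ordinary transitivity is a corollary and needs no induction of its own.

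The proof uses no result of [1] or of any other paper. Two ideas do come from [1]: formula (1) below, which is a proposition there and a definition here, and the device of evaluating a monotone bound at the radius $\sigma_u$. The type isomorphisms in Lemma 3 are classical [6, 7], and we check directly that they preserve distances.

Section 2 is the entire proof of Theorem 1. Section 3 proves a separate new result, Theorem 4.

## 2. Proof of Theorem 1

### Distances

Define $d:|A|\times|A|\to Q_A$ by $d(x,y)=|x-y|$ at $\mathsf{Real}$, componentwise at products, and at function types by

$$
d(f,g)(u,r)=\sup_{v\in N(u,r)}\big[d(fu,gv)\vee d(fu,fv)\big],
\qquad N(u,r)=\{v:d(u,v)\le r\}.
\tag{1}
$$

The ball $N(u,r)$ grows with $r$, so $d(f,g)$ is monotone as required. A supremum lies below a bound exactly when all its terms do. Hence the relation $d(x,y)\le a$ satisfies the clauses defining $\rho$, and

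$$
(x,a,y)\in\rho_A\iff d(x,y)\le a,\qquad\qquad \sigma_x=d(x,x).
\tag{2}
$$

We also have

$$
\sigma_x\le d(x,y).
\tag{3}
$$

This is clear at $\mathsf{Real}$ and passes to products. At function types it holds because $\sigma_f(u,r)$ is the supremum of the second terms in (1). By (3), if $N(u,r)$ is nonempty, then $\sigma_u\le r$, that is, $u\in N(u,r)$.

Call a type *good* if the following hold for all its points $x,y,z,w$ and bounds $a$:

- **(S)** If $d(x,y)\le\sigma_w$, then $x=y$.
- **(T)** If $d(x,y)\le a+\sigma_w$ or $d(y,x)\le a+\sigma_w$, then $d(x,z)\le\sigma_x\vee\big(a+d(y,z)\big)$.

We show that every type is good, and then read off the theorem.

### Real-valued functions

**Lemma 2.** *If $C$ satisfies (S), then $C\Rightarrow\mathsf{Real}$ is good.*

*Proof.* By (S), $N(u,\sigma_u)=\{u\}$ for every $u\in|C|$. So (1) gives

$$
d(f,g)(u,\sigma_u)=|fu-gu|
$$

for all $f,g:|C|\to\mathbb R$. In particular $\sigma_k(u,\sigma_u)=0$ for every $k$.

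Suppose that $d(f,g)$ or $d(g,f)$ is at most $a+\sigma_k$. In either case, evaluation at $(u,\sigma_u)$ gives

$$
|fu-gu|\le a(u,\sigma_u)\qquad\text{for all }u.
$$

For $a=0$ this proves (S). For (T), take any $h:|C|\to\mathbb R$ and any $v\in N(u,r)$. Since $\sigma_u\le r$ and $a(u,-)$ is monotone,

$$
|fu-hv|\le|fu-gu|+|gu-hv|\le a(u,r)+d(g,h)(u,r).
$$

Also $|fu-fv|\le\sigma_f(u,r)$. Taking the supremum over $v$ gives $d(f,h)\le\sigma_f\vee(a+d(g,h))$. ∎

### Uncurrying

Write $A\cong A'$ if there are a bijection $|A|\to|A'|$ and an addition-preserving order isomorphism $Q_A\to Q_{A'}$ that together carry $d$ to $d$. Goodness is invariant under $\cong$.

**Lemma 3.** *For all types $A,B,C$,*

$$
C\Rightarrow(A\times B)\;\cong\;(C\Rightarrow A)\times(C\Rightarrow B),
\qquad
C\Rightarrow(A\Rightarrow B)\;\cong\;(C\times A)\Rightarrow B.
$$

*Proof.* For the first, split points and bounds into their two components. Formula (1) is computed componentwise.

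For the second, uncurry points and bounds:

$$
\bar f(u,x)=fux,\qquad \bar a\big((u,x),(r,s)\big)=a(u,r)(x,s).
$$

Monotonicity in $r$ and $s$ separately is monotonicity in $(r,s)$. So both maps are bijections, and the second is an isomorphism for order and addition. Applying (1) twice gives

$$
d(f,g)(u,r)(x,s)=\sup_{v\in N(u,r),\ y\in N(x,s)}
\big[d(fux,gvy)\vee d(fux,fvy)\vee d(fux,fuy)\big].
$$

The third term is the second with $v=u$. It can be dropped, because a nonempty ball contains its centre. Since $N(u,r)\times N(x,s)=N((u,x),(r,s))$, what remains is $d(\bar f,\bar g)((u,x),(r,s))$. ∎

### Every type is good

The type $\mathsf{Real}$ is good because $d$ is a metric there. A product of good types is good, componentwise.

Give each occurrence of $\times$ weight 1 and each occurrence of $\Rightarrow$ weight 2, and use induction on the total weight of a type. Only function types remain.

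- $C\Rightarrow\mathsf{Real}$ is good by Lemma 2, since $C$ is lighter.
- $C\Rightarrow(A\times B)$ is good by Lemma 3, since $C\Rightarrow A$ and $C\Rightarrow B$ are lighter.
- $C\Rightarrow(A\Rightarrow B)$ is good by Lemma 3, since $(C\times A)\Rightarrow B$ is lighter.

### Conclusion

We translate each assertion of Theorem 1 by (2).

1. Self-indistancy is (S) with $w=x$.
2. Suppose $d(x,y)\le a+\sigma_y$ and $d(y,z)\le b$. By (3), $\sigma_x\le a+\sigma_y\le a+b$. So (T) gives $d(x,z)\le a+b$.
3. Suppose $d(x,y)\le a+\sigma_w$, $d(x,z)\le b$ and $\sigma_y\le a+b$. Then (T), with $x$ and $y$ exchanged, gives $d(y,z)\le\sigma_y\vee(a+b)=a+b$.

Finally, closedness follows from (2), quasi-reflexivity from (3), and transitivity from law 2 because $a\le a+\sigma_y$. ∎

**Remarks.** Taking $w=y$ in (S) shows that $(x,\sigma_y,y)\in\rho_A$ also implies $x=y$. In [1] this is a further corollary, derived from weak symmetry. The proof above uses only the metric axioms of $\mathbb R$, so any metric space can serve as the ground type.

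## 3. There is never a greatest differential prelogical relation

Nothing in this section is needed for Theorem 1.

Fix any set $\mathbb F$ of functions $\mathbb R^n\to\mathbb R$ of finite positive arities. Consider the simply typed λ-calculus with pairs, a constant for each real, and terms $\alpha(t_1,\dots,t_n)$ for $\alpha\in\mathbb F$. Write $[\![t]\!]\gamma$ for the set-theoretic value of $t$ in the environment $\gamma$. Let $\|A\|\subseteq|A|$ be the set of *definable* points, the values of closed terms.

Extend $|{-}|$, $Q$ and relations componentwise to contexts. The *derivative* $t^\bullet:|\Gamma|\times Q_\Gamma\to Q_A$ of a term $\Gamma\vdash t:A$ is defined as in [1]. It is $0$ for constants, it commutes with pairing and projections, and

$$
\begin{aligned}
x_i^\bullet(\gamma,\xi)&=\xi_i,\\
(t\,s)^\bullet(\gamma,\xi)&=t^\bullet(\gamma,\xi)\big([\![s]\!]\gamma,\ s^\bullet(\gamma,\xi)\big),\\
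(\lambda x.t)^\bullet(\gamma,\xi)(u,r)&=t^\bullet\big((\gamma,u),(\xi,r)\big),\\
\alpha(\vec t\,)^\bullet(\gamma,\xi)&=\sup\big\{\,|\alpha([\![\vec t\,]\!]\gamma)-\alpha(\vec y)| \;:\; |[\![t_i]\!]\gamma-y_i|\le t_i^\bullet(\gamma,\xi)\text{ for all }i\,\big\}.
\end{aligned}
$$

A *differential prelogical relation* is a family of closed quasi-quasi-metrics $R_A\subseteq\|A\|\times Q_A\times\|A\|$ such that $R_{\mathsf{Real}}=\rho_{\mathsf{Real}}$ and, for every term $\Gamma\vdash t:A$,

$$
(\gamma,\xi,\varepsilon)\in R_\Gamma\implies
\big([\![t]\!]\gamma,\ t^\bullet(\gamma,\xi),\ [\![t]\!]\varepsilon\big)\in R_A.
\tag{4}
$$

These families are ordered by inclusion at every type.

**Theorem 4.** *For every $\mathbb F$, there is no greatest differential prelogical relation.*

The case $\mathbb F=\varnothing$ is proved in [1, §5.5]. We keep the two relations used there, and the idea of testing a bound at an undefinable point. That proof also classifies the definable maps $\mathbb R\to\mathbb R$ by an auxiliary logical relation, and proves one of the two relations maximal. We need neither step.

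*Proof.* Let $\tau$ be the restriction of $\rho$ to definable points. Let $\delta$ be defined by the three clauses for $\rho$, with the same lattices $Q_A$, but with all points ranging over definable ones.

*Step 1: both are differential prelogical relations.* This is the routine verification from [1], included for completeness. Let $R$ be $\rho$ or $\delta$. Closedness and quasi-reflexivity follow directly from the clauses, by induction on types.

Transitivity also follows by induction, and only function types need comment. Suppose $(f,a,g)$, $(g,b,h)$ and $(u,r,v)$ lie in $R$. Then so does $(u,r,u)$, and hence so do $(fu,a(u,r),gu)$ and $(gu,b(u,r),hv)$. These compose to $(fu,(a+b)(u,r),hv)$. The other required triple, $(fu,(a+b)(u,r),fv)$, comes from $(fu,a(u,r),fv)$ by upward closure.

Terms send definable environments to definable values, by substitution. We prove (4) by induction on $t$. Every case but abstraction is immediate from the clauses and the definition of $t^\bullet$. For abstraction, quasi-reflexivity puts both $(\gamma,\xi,\varepsilon)$ and $(\gamma,\xi,\gamma)$ in $R_\Gamma$. Extend each by an arbitrary related triple $(u,r,v)$ and apply the induction hypothesis to the body. This gives the two required triples. All these properties pass from $\rho$ to $\tau$.

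*Step 2: no differential prelogical relation contains both.* Let $C=(\mathsf{Real}\Rightarrow\mathsf{Real})\Rightarrow\mathsf{Real}$, and let $\mathfrak c$ be the cardinality of $\mathbb R$. There are at most $2^{\mathfrak c}$ terms, while $|C|$ has $2^{2^{\mathfrak c}}$ points. So we can choose an undefinable $p\in|C|$. Choose also a definable $q\in|C|$, such as the constant zero map.

Let $O,I:|C|\to\mathbb R$ be the constant maps $0$ and $1$, and put $J(G)=G(q)$ for $G:|C|\to\mathbb R$. The maps $O,I,J$ are definable. Define $D\in Q_{C\Rightarrow\mathsf{Real}}$ by

$$
D(u,r)=\begin{cases}0&\text{if }u=p,\\ 1&\text{otherwise.}\end{cases}
$$

Then $(O,D,I)\in\delta$, because $\delta$ tests only definable $u$.

On the other hand, $N(p,\top)=|C|$, where $\top$ is the greatest element of $Q_C$. So $d(O,G)\le D$, evaluated at $(p,\top)$, forces $G=O$. By (1), $\sigma_J(O,D)=0$. By (2), $(J,\sigma_J,J)\in\tau$.

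If a differential prelogical relation $R$ contained both $\tau$ and $\delta$, then (4), for the application of one variable to another, would give

$$
\big(JO,\ \sigma_J(O,D),\ JI\big)=(0,0,1)\in R_{\mathsf{Real}}.
$$

This says $|0-1|\le0$, a contradiction. ∎
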